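\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm0}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\RF}{\mathcal RF}

\begin{document}
\title{A short proof that homotopy braid groups are torsion-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Graff's theorem that braids up to link-homotopy form a torsion-free group, whatever the number of strands. The argument is linear algebra over the integers, applied to the classical Artin action on polynomials without repeated variables. It needs neither welded braids nor arrow calculus.
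\end{abstract}

\maketitle

\section*{Introduction}

Two braids are \emph{link-homotopic} if one can be deformed into the other, with fixed endpoints, when a strand may pass through itself but not through another strand. Artin \cite{Artin} asked whether this relation differs from isotopy, and Goldsmith \cite{Goldsmith} showed that it does. The resulting quotient $hB_n$ of the braid group $B_n$ is the \emph{homotopy braid group}. Habegger and Lin \cite{HL} described its pure subgroup by means of an action on Milnor's reduced free group \cite{Milnor}.

Humphries \cite{Humphries} proved that $hB_n$ has no torsion when $n\leq 6$. Bardakov, Vershinin and Wu \cite{BVW} conjectured the same for all $n$, in connection with a question of V.~Lin on torsion-free non-abelian quotients of $B_n$, whose existence is due to Linnell and Schick \cite{LS}. Graff \cite{Graff} settled the conjecture. The purpose of this note is to simplify the proof of his result.

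\begin{thm0}[Theorem \ref{thmmain}]
For every $n\geq1$, the identity is the only element of finite order in $hB_n$.
\end{thm0}

The only earlier proof for all $n$ that we know of is the one in \cite{Graff}. Most of it is devoted to showing that an element of prime order $p$ in $hB_p$ would be conjugate to a purely virtual braid in the larger group of homotopy welded braids. This step uses the embedding of $hB_p$ in that group, an inductive normal form obtained from the arrow calculus of Meilhan and Yasuhara \cite{MY}, and the faithfulness of the welded Artin representation \cite{ABMW}. A count of coefficients modulo $p$ then rules out such a conjugacy.

We show that the conjugacy step can be dropped altogether. Let $\beta\in hB_p$ permute its endpoints cyclically, and let it act on the polynomials without repeated variables and without constant term. The translates by $1,\beta,\ldots,\beta^{p-1}$ of the monomials beginning with $X_1$ form a basis, because their matrix is unitriangular. If $\beta^p=1$, this basis is permuted in orbits of size $p$. So an invariant integral linear form, evaluated on a fixed vector, gives a multiple of $p$. But there is such a form that takes the value $1$ on the fixed vector $(1+X_1)\cdots(1+X_p)-1$.

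The use of this vector and this form as an obstruction is due to Graff \cite[Lem.~2.7 and 2.8]{Graff}, and the passage to a prime number of strands is as in \cite[Lem.~2.5]{Graff}. We prove again what we need of both. The new ingredient is the basis (Lemma \ref{lembasis}), an instance of the standard device of lifting a basis from leading terms. The proof quotes only two classical facts, Theorems \ref{thmartin} and \ref{thmmagnus}.

\medskip
Section \ref{secprelim} recalls these facts and sets up the action on polynomials. Section \ref{secproof} constructs the basis and deduces the theorem.

\section{Preliminaries}\label{secprelim}

\subsection{Homotopy braids}\label{secbraids}
We write $\sigma_1,\ldots,\sigma_{n-1}$ for the Artin generators of $hB_n$. The permutation of the endpoints gives a homomorphism $\beta\mapsto\pi_\beta$ from $hB_n$ to $S_n$, which sends $\sigma_i$ to $(i\ \ i+1)$. Its kernel $hP_n$ consists of the \emph{pure} homotopy braids.

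Let $C\subset\{1,\ldots,n\}$. On the subgroup of those $\beta$ with $\pi_\beta(C)=C$, we can erase the strands whose endpoints are not in $C$. This respects link-homotopy and stacking, so it is a homomorphism to $hB_{|C|}$. Up to renumbering, the permutation of the resulting braid is the restriction of $\pi_\beta$ to $C$.

\subsection{Artin representation and Magnus expansion}
The \emph{reduced free group} $\RF_n$ is the quotient of the free group on $x_1,\ldots,x_n$ obtained by making each $x_i$ commute with all its conjugates.

\begin{thm}[{\cite[Thm.~1.7]{HL}; see also \cite[\S2]{BVW}}]\label{thmartin}
There is an injective homomorphism $\phi:hB_n\to\mathrm{Aut}(\RF_n)$ such that $\phi(\sigma_i)$ is given by
\[
x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1},\qquad x_k\mapsto x_k\quad(k\neq i,i+1).
\]
\end{thm}

Habegger and Lin treat pure braids. The statement above is equivalent to the pure case, since a non-pure braid acts non-trivially on the abelianization of $\RF_n$. The formulas show that $\phi(\beta)$ fixes $x_1\cdots x_n$ and sends each $x_i$ to a conjugate of $x_{\pi_\beta(i)}$.

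Let $\A_n$ be the quotient of the ring $\Z\langle X_1,\ldots,X_n\rangle$ of non-commutative polynomials by the span of the words in which some variable occurs twice. By a \emph{monomial} we always mean a word with no repeated variable. The monomials form a finite $\Z$-basis of $\A_n$, and $S_n$ permutes them by renaming the variables.

\begin{thm}[{\cite[\S4]{Milnor}; for injectivity see \cite[Cor.~1.13]{Darne}}]\label{thmmagnus}
The assignment $x_i\mapsto1+X_i$ defines an injective homomorphism $M:\RF_n\to\A_n^\times$.
\end{thm}

\subsection{The action on polynomials}
Given $\beta\in hB_n$, write $\phi(\beta)(x_i)=w_ix_{\pi_\beta(i)}w_i^{-1}$ and consider the substitution
\begin{equation}\label{eqaction}
X_i\longmapsto M(w_i)\,X_{\pi_\beta(i)}\,M(w_i)^{-1}.
\end{equation}
Since $X_j\A_nX_j=0$ for all $j$, it kills every word with a repeated variable. It therefore defines a ring endomorphism $a\mapsto\beta\cdot a$ of $\A_n$, which satisfies
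\[
\beta\cdot M(x)=M\big(\phi(\beta)(x)\big)\qquad\text{for all }x\in\RF_n.
\]
The image of $M$ generates the ring $\A_n$. Hence this identity determines the endomorphism, and shows that we have defined an action of $hB_n$ on $\A_n$. The action is faithful by Theorems \ref{thmartin} and \ref{thmmagnus}.

Set
\[
D=(1+X_1)\cdots(1+X_n)-1,
\]
and let $F:\A_n\to\Z$ be the linear form with value $1$ on the monomials of degree $n$ and $0$ on the others. Note that $F(D)=1$.

\begin{lem}\label{lemaction}
Every $\beta\in hB_n$ has the following properties.
\begin{enumerate}
\item For each monomial $m$, the difference $\beta\cdot m-\pi_\beta(m)$ is a combination of monomials of degree greater than $\deg m$.
\item $\beta\cdot D=D$.
\item $F(\beta\cdot a)=F(a)$ for all $a\in\A_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) holds because the factors $M(w_i)^{\pm1}$ in \eqref{eqaction} have constant term $1$. Property (2) holds because $D=M(x_1\cdots x_n)-1$. For (3), observe that $F(a)$ is the coefficient of $X_1\cdots X_n$ in the image of $a$ in the commutative ring $\Z[X_1,\ldots,X_n]/(X_1^2,\ldots,X_n^2)$. In that ring \eqref{eqaction} is just a permutation of the variables, which preserves this coefficient.
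\end{proof}

\section{Proof of Torsion-Freeness}\label{secproof}

We first treat braids whose permutation is a single cycle, and then reduce the theorem to this case.

\subsection{A basis of translates}
Let $I\subset\A_n$ be the span of the non-constant monomials, and let $\mathcal S$ be the set of monomials whose first letter is $X_1$.

\begin{lem}\label{lembasis}
Let $\beta\in hB_n$ be such that $\pi_\beta$ is an $n$-cycle. Then the elements $\beta^k\cdot m$, for $0\leq k<n$ and $m\in\mathcal S$, form a $\Z$-basis of $I$.
\end{lem}

\begin{proof}
Each non-constant monomial equals $\pi_\beta^k(m)$ for exactly one such pair $(k,m)$: its first letter determines $k$, and then $m$ is determined. By Lemma \ref{lemaction}(1), $\beta^k\cdot m$ equals $\pi_\beta^k(m)$ plus terms of higher degree. So, when monomials are ordered by degree, the matrix expressing the elements $\beta^k\cdot m$ in the basis $\pi_\beta^k(m)$ is unitriangular, hence invertible over $\Z$.
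\end{proof}

\subsection{A divisibility obstruction}

\begin{prop}\label{propcycle}
Let $n\geq2$, and let $\beta\in hB_n$ be such that $\pi_\beta$ is an $n$-cycle. Then $\beta^n\neq1$.
\end{prop}

\begin{proof}
Suppose that $\beta^n=1$. Then $\beta$ permutes the basis of Lemma \ref{lembasis}, with one orbit $\{m,\beta\cdot m,\ldots,\beta^{n-1}\cdot m\}$ for each $m\in\mathcal S$. The element $D\in I$ is fixed by $\beta$, so its coordinates are constant on each orbit:
\[
D=\sum_{m\in\mathcal S}c_m\,\big(m+\beta\cdot m+\cdots+\beta^{n-1}\cdot m\big),\qquad c_m\in\Z.
\]
Applying $F$ and using Lemma \ref{lemaction}(3), we get
\[
1=F(D)=n\sum_{m\in\mathcal S}c_mF(m),
\]
which is impossible for $n\geq2$.
\end{proof}

\begin{thm}\label{thmmain}
For every $n\geq1$, the identity is the only element of finite order in $hB_n$.
\end{thm}

\begin{proof}
Otherwise some $\beta\in hB_n$ has prime order $p$.

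If $\beta$ is pure, then by Lemma \ref{lemaction}(1) it acts on $\A_n$ by a unitriangular integer matrix. Such a matrix has finite order only if it is the identity. The action is faithful, so $\beta=1$, a contradiction.

If $\beta$ is not pure, then $\pi_\beta$ has order $p$, so it has a cycle of length $p$. Erase the strands outside this cycle, as in \S\ref{secbraids}. We obtain $\gamma\in hB_p$ such that $\gamma^p=1$ and $\pi_\gamma$ is a $p$-cycle. This contradicts Proposition \ref{propcycle}.
\end{proof}

As observed in \cite{Graff}, the theorem gives back a classical result of Fadell and Neuwirth \cite{FN}.

\begin{cor}
No braid group $B_n$ has a non-trivial element of finite order.
\end{cor}

\begin{proof}
An element of finite order in $B_n$ has trivial image in $hB_n$, so it is pure. The pure braid group is an iterated extension of free groups \cite{Artin}, and therefore has no torsion.
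\end{proof}

\begin{rmq}
The injectivity of $\phi$ and of $M$ is used only in the pure case of Theorem \ref{thmmain}, that is, to recover the known fact that $hP_n$ is torsion-free. If this fact is taken for granted, as it is in \cite{Graff}, the proof needs only the existence of the action \eqref{eqaction}.
\end{rmq}

\begin{thebibliography}{ABMW17}

\bibitem[Art47]{Artin}
E.~Artin, \emph{Theory of braids}, Ann. of Math. (2) \textbf{48} (1947), 101--126.

\bibitem[ABMW17]{ABMW}
B.~Audoux, P.~Bellingeri, J.-B.~Meilhan and E.~Wagner, \emph{Homotopy classification of ribbon tubes and welded string links}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 713--761.

\bibitem[BVW22]{BVW}
V.~G.~Bardakov, V.~V.~Vershinin and J.~Wu, \emph{On homotopy braids}, Forum Math. \textbf{34} (2022); arXiv:2008.07806.

\bibitem[Dar24]{Darne}
J.~Darn\'e, \emph{Milnor invariants of braids and welded braids up to homotopy}, Algebr. Geom. Topol. \textbf{24} (2024), 1277--1320. Numbering as in arXiv:1904.10677.

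\bibitem[FN62]{FN}
E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[Gol74]{Goldsmith}
D.~L.~Goldsmith, \emph{Homotopy of braids -- in answer to a question of E.~Artin}, Topology Conference, Lecture Notes in Math. \textbf{375}, Springer, 1974, 91--96.

\bibitem[Gra24]{Graff}
E.~Graff, \emph{Homotopy braid groups are torsion-free}, arXiv:2405.04422 (2024).

\bibitem[HL90]{HL}
N.~Habegger and X.-S.~Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990), 389--419.

\bibitem[Hum01]{Humphries}
S.~P.~Humphries, \emph{Torsion-free quotients of braid groups}, Internat. J. Algebra Comput. \textbf{11} (2001), 363--373.

\bibitem[LS07]{LS}
P.~Linnell and T.~Schick, \emph{Finite group extensions and the Atiyah conjecture}, J. Amer. Math. Soc. \textbf{20} (2007), 1003--1051.

\bibitem[MY19]{MY}
J.-B.~Meilhan and A.~Yasuhara, \emph{Arrow calculus for welded and classical links}, Algebr. Geom. Topol. \textbf{19} (2019), 397--456.

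\bibitem[Mil54]{Milnor}
J.~Milnor, \emph{Link groups}, Ann. of Math. (2) \textbf{59} (1954), 177--195.

\end{thebibliography}
\end{document}
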